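\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{MV}{Melnikov--Vizing Conjecture}
\newtheorem*{GS}{Goldberg--Seymour Theorem}
\newtheorem*{fan}{Fan Inequality}
\newtheorem*{main}{Main Theorem}
\newtheorem*{weak}{Theorem \ref{thm:weak}}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.}~{\it #2}\par\smallskip}

\title{Linked vertices and the Melnikov--Vizing bound\\ for mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To color a mixed multigraph, we give each edge one color and each arc two, the
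smaller at its tail, so that no color repeats at a vertex. In the late 1990s,
Melnikov and Vizing conjectured that $\max\set{\chi',\Delta+1}$ colors always
suffice, and Pyatkin confirmed this for $\Delta\le 3$. We prove the conjecture
for all simple graphs, for all multigraphs with $\chi'\ne\Delta+1$, and for all
multigraphs with $\Delta\le5$. In the case that remains we need one extra color.
Our bounds involve the chromatic index of the undirected edges only, and they
extend to any prescribed gap between the two colors of an arc.
\end{abstract}

\section{Overview}

Graphs are finite and loopless, and may have parallel edges. A \emph{mixed
graph} $G$ has both \emph{edges}, which are undirected, and \emph{arcs}, which
are directed. Each arc consists of two \emph{incidentors}, a \emph{tail} at the
vertex that it leaves and a \emph{head} at the vertex that it enters. The degree
$d(v)$ counts all edges and incidentors at $v$, and $\Delta(G)$ is the maximum
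degree. We write $\chi'(G)$ for the chromatic index of $G$ with its directions
ignored, and $G_0$ for the graph that remains when all arcs are deleted.

Fix an integer $w\ge0$. A \emph{$k$-coloring with lag $w$} assigns a color from
$[k]=\set{1,\ldots,k}$ to each edge and each incidentor. The colors at each
vertex must be distinct, and on each arc the color of the head must exceed that
of the tail by at least $w$. Let $\chi_w(G)$ be the least $k$ for which such a
coloring exists. If colors are time slots, then an edge is a conversation, which
needs both parties at once, and an arc is a message, which takes time $w$ to
arrive.

When $G$ has only arcs, $\chi_w(G)$ is known exactly and is at most
$\Delta(G)+w$; see~\cite{MV,Pyatkin02}. Melnikov and Vizing~\cite{MV} introduced
the problem for mixed graphs, with $w=1$, and proposed that the directions cost
nothing once there are more than $\Delta(G)$ colors (see also~\cite{Pyatkin98}).

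\begin{MV}
Every mixed graph $G$ satisfies
\[\chi_1(G)\le\max\set{\chi'(G),\Delta(G)+1}.\]
\end{MV}

Pyatkin~\cite{Pyatkin98} proved this when $\Delta(G)\le3$. We know of no earlier
proof for any larger maximum degree, even for simple graphs. Our main result is
the following.

\begin{main}
Let $G$ be a mixed graph with maximum degree $\Delta$, and let $w\ge1$.
\begin{enumerate}
\item[(a)] Always $\chi_w(G)\le\max\set{\chi'(G_0),\Delta+w+1}$.
\item[(b)] If no vertex that has degree $\Delta$ in $G_0$ is incident to two
parallel edges, then
\[\chi_w(G)\le\max\set{\chi'(G_0),\Delta+w}.\]
In particular, $\chi_w(G)\le\Delta+w$ whenever $G_0$ is simple.
\item[(c)] The bound displayed in (b) also holds whenever $\Delta\le5$.
\end{enumerate}
\end{main}

Neither term in (b) can be lowered: always $\chi_w(G)\ge\chi'(G_0)$, and a vertex
with $\Delta$ heads forces $\chi_w(G)\ge\Delta+w$. Since $\chi'(G_0)$ can be much
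smaller than $\chi'(G)$, this bound is stronger than the conjectured one. The
Main Theorem proves the conjecture for simple graphs and for graphs with
$\chi'(G)\ge\Delta+2$. It does not prove the whole conjecture.
Corollary~\ref{cor:MV} describes the case that is left, in which we get
$\Delta+2$ in place of $\Delta+1$.

The starting point is an intermediate result, proved in
Section~\ref{sec:linked}, which determines $\chi_0$ and settles the case
$\chi'(G)=\Delta$.

\begin{weak}[Weak Bound]
Every mixed graph $G$ satisfies $\chi_0(G)=\max\set{\chi'(G_0),\Delta(G)}$ and
$\chi_w(G)\le\chi_0(G)+w$.
\end{weak}

In Section~\ref{sec:dense} we show how to contract dense sets of vertices, and in
Section~\ref{sec:main} we prove (a) and (b). Section~\ref{sec:remaining} reduces
the rest of the conjecture to a statement about undirected graphs, and verifies
enough of that statement to give (c).

\section{Linked vertices}
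\label{sec:linked}

Consider a proper $k$-edge-coloring of an undirected graph $H$. A color is
\emph{missing} at a vertex if no edge at that vertex has it. If $\alpha$ is
missing at $u$ and $\beta$ is not, then $u$ is an end of a maximal path colored
alternately $\beta$ and $\alpha$. We call it the \emph{$\alpha,\beta$-path at
$u$}. Swapping the two colors on this path keeps the coloring proper, and changes
the missing colors only at its two ends.

Suppose that $\chi'(H)\le k$. Two distinct vertices of degree less than $k$ are
\emph{linked} if no proper $k$-edge-coloring of $H$ has a color missing at both.
So a set of pairwise linked vertices is elementary, in the sense of~\cite{SSTF},
for every coloring at once. The usual path swaps show that within such a set we
can move the missing colors wherever we like.

\begin{lem}\label{lem:linked}
Let $H$ be an undirected graph with $\chi'(H)\le k$. On the vertices of degree
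less than $k$, being equal or linked is an equivalence relation. Fix a class $X$
and a proper $k$-edge-coloring, and let $C$ be the set of colors missing at some
vertex of $X$. For every partition $(C_v)_{v\in X}$ of $C$ with
$\card{C_v}=k-d_H(v)$, we can recolor $H$ so that each $v\in X$ misses exactly
$C_v$, and each vertex outside $X$ misses the same colors as before.
\end{lem}
\begin{proof}
Suppose that $u$ and $v$ are linked, $\alpha$ is missing at $u$, and $\beta$ is
missing at $v$. The $\alpha,\beta$-path at $u$ ends at $v$, since otherwise a
swap on it leaves $\beta$ missing at both vertices. Now let $u$ and $x$ be
distinct vertices linked to $v$. If some coloring has $\alpha$ missing at both
$u$ and $x$, choose $\beta$ missing at $v$. A single path then has all of $u,v,x$
as ends, which is absurd. Hence $u$ and $x$ are linked.

In every coloring, no color is missing at two vertices of $X$. If $\alpha$ and
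$\beta$ are missing at distinct vertices $u,v\in X$, then a swap on the path from
$u$ to $v$ trades these two missing colors and affects no other missing color.
A sequence of such trades produces any partition of $C$ with the required sizes.
\end{proof}

This suggests a way to color the arcs. We treat as many of them as possible as
edges. An arc that cannot be treated in this way has linked ends, so we can
choose its two colors freely.

\begin{lem}[Insertion Lemma]\label{lem:insert}
If $G$ is a mixed graph and $k\ge\max\set{\chi'(G_0),\Delta(G)}$, then $G$ has a
$k$-coloring with lag $0$.
\end{lem}
\begin{proof}
Choose a maximal set $B$ of arcs such that the undirected graph $H=G_0+B$ is
$k$-edge-colorable, and take such a coloring. Call the arcs outside $B$
\emph{leftover}. Since $d(v)\le k$, each vertex $v$ misses at least as many
colors as it has leftover incidentors. By the maximality of $B$, the two ends of
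each leftover arc are linked in $H$.

Let $X$ be a class from Lemma~\ref{lem:linked}, and let $C$ be its set of missing
colors. If $X$ contains $\ell$ leftover arcs, then $\card{C}\ge2\ell$. Give their
incidentors distinct colors from $C$, with each tail smaller than its head. By
Lemma~\ref{lem:linked}, we can recolor $H$ so that the color of each of these
incidentors is missing at its vertex. We do this for each class in turn, which
does not disturb the missing colors in any other class. Finally, we give both
incidentors of each arc in $B$ the color that this arc now has in $H$.
\end{proof}

To increase the lag, we move only the heads.

\begin{lem}\label{lem:shift}
If $G$ has an $r$-coloring with lag $0$, then it has an $(r+w)$-coloring with
lag $w$ in which the colors greater than $r$ appear only on heads.
\end{lem}
\begin{proof}
At a vertex $v$, let the heads have colors $c_1<\cdots<c_p$, and put
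$c_{p+j}=r+j$ for $j\in[w]$. Replace the color $c_i$ by $c_{i+w}$ for each
$i\in[p]$. The new colors are distinct, and they appear on no edge or tail at
$v$. Also $c_{i+w}\ge c_i+w$. So doing this at every vertex gives lag $w$.
\end{proof}

\begin{thm}[Weak Bound]\label{thm:weak}
Every mixed graph $G$ satisfies $\chi_0(G)=\max\set{\chi'(G_0),\Delta(G)}$ and
$\chi_w(G)\le\chi_0(G)+w$.
\end{thm}
\begin{proof}
Both $\chi'(G_0)$ and $\Delta(G)$ are lower bounds on $\chi_0(G)$. The upper
bounds are Lemmas~\ref{lem:insert} and~\ref{lem:shift}.
\end{proof}

At a vertex with no arcs, Lemma~\ref{lem:shift} leaves the new colors unused. So
we can spend one of them on edges.

\begin{cor}\label{cor:matching}
Let $w\ge1$ and $r\ge\Delta(G)$. Suppose that $M$ is a matching in $G_0$ that
covers no end of an arc. If $\chi'(G_0-M)\le r$, then $\chi_w(G)\le r+w$.
\end{cor}
\begin{proof}
Apply Lemmas~\ref{lem:insert} and~\ref{lem:shift} to $G-M$, and color $M$ with
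$r+1$.
\end{proof}

\section{Dense sets}
\label{sec:dense}

From now on, $d_0(v)$ is the degree of $v$ in $G_0$, and $\mu(xy)$ is the number
of edges joining $x$ and $y$. For a vertex set $X$, let $e(X)$ be the number of
edges with both ends in $X$. None of these counts includes arcs. A set $X$ is
\emph{odd} if $\card{X}$ is odd. A set $U$ is \emph{$k$-sparse} if
$2e(X)\le k(\card{X}-1)$ for every odd $X\subseteq U$, and a graph is $k$-sparse
if its vertex set is. If $\chi'(G_0)\le k$, then $G$ is $k$-sparse, since a
matching misses a vertex of every odd set that it lies in. Chen, Jing, and
Zang~\cite{CJZ} proved the following converse, which was conjectured by Goldberg
and by Seymour.

\begin{GS}
If $H$ is a $k$-sparse undirected graph with $\Delta(H)\le k-1$, then
$\chi'(H)\le k$.
\end{GS}

Suppose that we have $k=r+w$ colors. Corollary~\ref{cor:matching} keeps nearly
all edges within the first $r$ colors, and an odd set with too many edges can
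make this impossible. We measure this by the \emph{surplus}
\[\sigma(X)=2e(X)-r(\card{X}-1).\]
Our plan is to contract a set of largest surplus, color the smaller graph, and
then color the inside of the set with the help of one auxiliary vertex. Chen,
Folz, and Shan~\cite[Section~3]{CFS} use this kind of contraction and expansion
for total coloring.

For a vertex set $S$, form $G/S$ by deleting all edges and arcs inside $S$, and
identifying the vertices of $S$ to a single vertex $s$.

\begin{lem}[Contraction Lemma]\label{lem:contract}
Let $w\ge1$, $r\ge\Delta(G)$, and $k=r+w$. Let $U$ be a $k$-sparse set in $G$,
and let $S$ have maximum surplus among the odd subsets of $U$. If $\sigma(S)>0$,
then $\card{S}\ge3$ and the following hold.
\begin{enumerate}
\item[(i)] In $G/S$ we have $d(s)<r$ and
$r-d_0(s)>\sum_{y\in S}(r-d_0(y))$, where $d_0(y)$ is taken in $G$.
\item[(ii)] The set $(U\setminus S)\cup\set{s}$ is $k$-sparse in $G/S$.
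\item[(iii)] If $\chi_w(G/S)\le k$, then $\chi_w(G)\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
A single vertex has surplus $0$, so $\card{S}\ge3$. Let $a$ be the number of arcs
inside $S$. Summing degrees over $S$ gives $2e(S)+2a+d(s)\le r\card{S}$. Since
$2e(S)>r(\card{S}-1)$, we get
\begin{equation}\label{eq:few}
d(s)+2a<r.
\end{equation}
Similarly, $\sum_{y\in S}(r-d_0(y))=r\card{S}-2e(S)-d_0(s)<r-d_0(s)$. This proves
(i).

For (ii), we need only consider odd sets $X$ that contain $s$. The surplus of $X$
in $G/S$ equals $\sigma((X\setminus\set{s})\cup S)-\sigma(S)$, which is at most
$0$ by the choice of $S$. Since $r\le k$, this suffices.

For (iii), call the edges leaving $S$ and the incidentors at vertices of $S$
\emph{items}. Form an undirected graph $J$ from $G_0[S]$ by adding a vertex $z$
and, for each item, one edge from $z$ to the vertex of $S$ at which that item
lies. Each $v\in S$ has degree $d(v)$ in $J$, and $z$ has degree $d(s)+2a$. So
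$\Delta(J)\le r\le k-1$.

\claim{1}{The graph $J$ is $k$-sparse.}

Odd subsets of $S$ satisfy the required inequality because $S\subseteq U$. Let
$X$ be an odd set containing $z$, and put $Y=S\setminus X$. Note that $Y$ is odd
and $\card{S\setminus Y}=\card{X}-1$. The graph $J$ has $\sum_{v\in S}d(v)-e(S)$
edges, and $\sum_{v\in Y}d(v)-e(Y)$ of them have an end in $Y$. Since
$\sigma(S)\ge\sigma(Y)$, we have $e(S)-e(Y)\ge\frac r2\card{S\setminus Y}$. Thus
the number of edges of $J$ inside $X$ is
\[\sum_{v\in S\setminus Y}d(v)-\bigl(e(S)-e(Y)\bigr)
\le r\card{S\setminus Y}-\frac r2\card{S\setminus Y}=\frac r2(\card{X}-1).\]
This proves the claim.

\claim{2}{Every $k$-coloring of $G/S$ with lag $w$ extends to $G$.}

The given coloring uses $d(s)$ distinct colors at $s$, and these color all items
except the $2a$ incidentors of arcs inside $S$. By~\eqref{eq:few}, more than
$2a+w$ colors of $[k]$ are unused at $s$. Give the $a$ smallest of them to the
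tails of these arcs, and the $a$ largest to their heads. Now every arc has lag at
least $w$, and all items have distinct colors.

By Claim~1 and the Goldberg--Seymour Theorem, $J$ has a proper $k$-edge-coloring.
The edges at $z$ get distinct colors, so after permuting $[k]$ we may assume that
each of them has the color of its item. Using this coloring on $G_0[S]$ completes
the coloring of $G$. This proves the claim, and with it (iii).
\end{proof}

\section{The Melnikov--Vizing Conjecture}
\label{sec:main}

In this section we prove parts (a) and (b) of the Main Theorem. After all
contractions, we would like to color the edges with $r$ colors. The
Goldberg--Seymour Theorem does this unless some vertex has $r$ incident edges.
But such a vertex has no arcs, so Corollary~\ref{cor:matching} allows us to
remove a maximal matching on these vertices first. Removing a maximal matching is
also the device behind the extension of Vizing's Theorem by Berge and
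Fournier~\cite{BF}.

An undirected graph is \emph{$r$-critical} if it is not $r$-edge-colorable, but
all of its proper subgraphs are. We use a standard consequence of Vizing's fan
argument; see~\cite[Theorem~2.1]{SSTF}.

\begin{fan}
Let $H$ be $r$-critical, with $\Delta(H)\le r$. Every vertex $x$ of $H$ has a set
$Z$ of at least two neighbors such that
\[\sum_{y\in Z}\bigl(d_H(y)+\mu_H(xy)-r\bigr)\ge2.\]
\end{fan}

Contraction can create parallel edges, so we prove a statement whose hypothesis
survives it.

\begin{thm}\label{thm:technical}
Let $G$ be a mixed graph, let $w\ge1$ and $r\ge\max\set{\Delta(G),1}$, and put
$k=r+w$. Let $P$ be the set of vertices $x$ with $d_0(x)=r$. Suppose that
$V(G)\setminus P$ is $k$-sparse, and that
\begin{equation}\label{eq:mult}
\mu(xy)\le\max\set{1,r-d_0(y)}\quad\text{for all $x\in P$ and $y\ne x$.}
\end{equation}
Then $\chi_w(G)\le k$.
\end{thm}
\begin{proof}
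Let $G$ be a counterexample with the fewest vertices, and put
$U=V(G)\setminus P$.

\claim{1}{The set $U$ is $r$-sparse.}

If not, let $S$ be an odd subset of $U$ with maximum surplus, and apply
Lemma~\ref{lem:contract}. By (i), the graph $G/S$ has maximum degree at most $r$
and has the same set $P$. By (ii), the complement of $P$ is still $k$-sparse.
Each $y\in S$ has $r-d_0(y)\ge1$. So for $x\in P$, \eqref{eq:mult} and (i) give
\[\mu(xs)=\sum_{y\in S}\mu(xy)\le\sum_{y\in S}(r-d_0(y))<r-d_0(s).\]
Hence $G/S$ satisfies all of the hypotheses. By minimality $\chi_w(G/S)\le k$,
and (iii) gives a contradiction.

\medskip
Let $M$ be a maximal matching in $G_0[P]$.

\claim{2}{The graph $G_0-M$ is $r$-edge-colorable.}

If not, then it has an $r$-critical subgraph $H$. By Claim~1 and the
Goldberg--Seymour Theorem, $G_0[U]$ is $r$-edge-colorable. So $H$ has a vertex
$x\in P$, and we choose $x$ to be uncovered by $M$ if possible. Every neighbor
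$y$ of $x$ in $H$ that lies in $P$ is covered by $M$. This follows from the
maximality of $M$ if $x$ is uncovered, and from the choice of $x$ otherwise. Such
a neighbor has $d_H(y)\le r-1$, and $\mu(xy)=1$ by~\eqref{eq:mult}. A neighbor
$y\in U$ has $d_0(y)+\mu(xy)\le r$, again by~\eqref{eq:mult}. So no term in the
Fan Inequality at $x$ is positive, a contradiction.

\medskip
No vertex of $P$ is an end of an arc, since $\Delta(G)\le r$. Thus Claim~2 and
Corollary~\ref{cor:matching} show that $\chi_w(G)\le k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, parts (a) and (b)]
We may assume that $\Delta\ge1$. Let $k$ be the claimed bound, and put $r=k-w$.
Now $r\ge\Delta$, and $G$ is $k$-sparse because $\chi'(G_0)\le k$. If
$r>\Delta$, as is always the case in (a), then the set $P$ in
Theorem~\ref{thm:technical} is empty. If $r=\Delta$, then the hypothesis of (b)
gives~\eqref{eq:mult}. In both cases $\chi_w(G)\le k$. When $G_0$ is simple,
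Vizing's Theorem~\cite{Vizing} gives $\chi'(G_0)\le\Delta+1$, so the bound in (b)
equals $\Delta+w$.
\end{proof}

We record two consequences. The first determines $\chi_w$ exactly when the edges
are hard to color. The second extends Vizing's Theorem to all mixed graphs.

\begin{cor}
Let $G$ be a mixed graph with maximum degree $\Delta$.
\begin{enumerate}
\item[(i)] If $w\ge1$ and $\chi'(G_0)\ge\Delta+w+1$, then $\chi_w(G)=\chi'(G_0)$.
\item[(ii)] If $\mu\ge1$ and no two vertices are joined by more than $\mu$ edges,
then $\chi_1(G)\le\Delta+\mu$, however many parallel arcs $G$ has.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (i) is immediate from (a). For (ii), use (b) when $\mu=1$. When
$\mu\ge2$, use (a) and Vizing's bound $\chi'(G_0)\le\Delta+\mu$.
\end{proof}

\section{The remaining case}
\label{sec:remaining}

A simple graph with no two adjacent vertices of maximum degree $\Delta$ is
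$\Delta$-edge-colorable, by the Fan Inequality. What we lack is the analogue for
multigraphs, which would strengthen the Goldberg--Seymour Theorem.

\begin{conj}\label{conj:core}
Let $H$ be an $r$-sparse undirected graph with $\Delta(H)\le r$. If no two
vertices of degree $r$ are adjacent, then $\chi'(H)\le r$.
\end{conj}

The next theorem shows that Conjecture~\ref{conj:core} implies the full
Melnikov--Vizing Conjecture.

\begin{thm}\label{thm:reduction}
Suppose that Conjecture~\ref{conj:core} holds for some $r\ge1$. If $w\ge1$ and
$G$ is a mixed graph with $\Delta(G)\le r$, then
$\chi_w(G)\le\max\set{\chi'(G_0),r+w}$.
\end{thm}
\begin{proof}
If $\chi'(G_0)>r+w$, then part (a) of the Main Theorem applies. So it is enough
to show that $\chi_w(G)\le r+w$ for every $(r+w)$-sparse mixed graph $G$ with
$\Delta(G)\le r$. By Lemma~\ref{lem:contract} with $U=V(G)$, a counterexample
with the fewest vertices is $r$-sparse. Let $M$ be a maximal matching of $G_0$ on
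the vertices $x$ with $d_0(x)=r$. In $G_0-M$ no two vertices of degree $r$ are
adjacent, so $\chi'(G_0-M)\le r$. Now Corollary~\ref{cor:matching} gives a
contradiction.
\end{proof}

\begin{lem}\label{lem:five}
Conjecture~\ref{conj:core} holds for $1\le r\le5$.
\end{lem}
\begin{proof}
Choose a counterexample $H$ with the fewest vertices and, subject to that, the
fewest edges. The hypotheses pass to subgraphs, so $H$ is $r$-critical.

\claim{1}{If $X$ is an odd proper subset of $V(H)$ and $\card{X}\ge3$, then
$\sigma(X)\le-2$.}

The surplus of $X$ is even and at most $0$, so suppose that it is $0$. Since $X$
contains an edge, it contains a vertex of degree less than $r$. So the new vertex
of $H/X$ has degree $\sum_{v\in X}d(v)-r(\card{X}-1)\le r-1$. An odd set that
contains this vertex has the same surplus as the corresponding odd set in $H$.
Thus $H/X$ satisfies the hypotheses, and is $r$-edge-colorable.

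The graph $H[X]$ is also $r$-edge-colorable. It has $r(\card{X}-1)/2$ edges, so
each color is missing at exactly one of its vertices. Each $v\in X$ misses at
least as many colors as it has edges leaving $X$, and the edges leaving $X$ have
distinct colors in $H/X$. So we can permute the colors on $H[X]$ to make the
color of each such edge missing at its end in $X$. This colors $H$, a
contradiction.

\claim{2}{If $x$ has degree $r$, and $y$ and $z$ are distinct neighbors of $x$,
then $\mu(xy)+\mu(xz)\le r-2$.}

An $r$-sparse graph on three vertices has at most $r$ edges, so $H$ has more than
three vertices. By Claim~1, the set $\set{x,y,z}$ contains at most $r-1$ edges.
Hence if the claim fails, then $\mu(xy)+\mu(xz)=r-1$, the vertices $y$ and $z$
are nonadjacent, and $x$ has just one more edge, say $xv$.

Form $H'$ from $H-x$ by identifying $y$ and $z$ to a vertex $u$. Both $y$ and $z$
have degree at most $r-1$, so $u$ has degree at most $2(r-1)-(r-1)=r-1$. Let $Y$
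be an odd set in $H'$ that contains $u$, and put
$Y^+=(Y\setminus\set{u})\cup\set{x,y,z}$. The surplus of $Y$ in $H'$ is
$\sigma(Y^+)$ if $v\in Y$, and is $\sigma(Y^+)+2$ if $v\notin Y$. In the second
case Claim~1 applies to $Y^+$. So $H'$ is $r$-sparse, and by minimality it has a
proper $r$-edge-coloring.

This colors $H-x$ so that the sets $C_y$ and $C_z$ of colors at $y$ and $z$ are
disjoint. Note that $\card{C_y}\le r-1-\mu(xy)=\mu(xz)$, and likewise
$\card{C_z}\le\mu(xy)$. Color $xv$ with a color $\gamma$ missing at $v$. Now
distribute the other $r-1$ colors over the other edges at $x$, putting
$C_y\setminus\set{\gamma}$ on edges to $z$ and $C_z\setminus\set{\gamma}$ on
edges to $y$. The result is a proper coloring of $H$, a contradiction.

\medskip
By the Goldberg--Seymour Theorem, $H$ has a vertex $x$ of degree $r$. Its
neighbors have degree at most $r-1$. So the Fan Inequality gives a set $Z$ of at
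least two neighbors with $\sum_{y\in Z}(\mu(xy)-1)\ge2$. Some distinct $y,z\in Z$
therefore have $\mu(xy)+\mu(xz)\ge4$. Since $r\le5$, this contradicts Claim~2.
\end{proof}

Theorem~\ref{thm:reduction} and Lemma~\ref{lem:five}, with $r=\Delta$, prove part
(c) of the Main Theorem. We finish by stating what a counterexample would have to
look like.

\begin{cor}\label{cor:MV}
Let $G$ be a mixed graph with maximum degree $\Delta$. If $G$ is a counterexample
to the Melnikov--Vizing Conjecture, then $\Delta\ge6$,
\[\chi'(G_0)=\chi'(G)=\Delta+1,\qquad \chi_1(G)=\Delta+2,\]
and some vertex of degree $\Delta$ is incident to two parallel edges and to no
arc.
\end{cor}
\begin{proof}
Theorem~\ref{thm:weak} gives $\chi'(G_0)\ge\Delta+1$. Part (a) of the Main
Theorem gives $\chi'(G)\le\Delta+1$, and then also $\chi_1(G)=\Delta+2$. The
other two conclusions follow from (b) and (c).
\end{proof}

\end{document}
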